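\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand\qed{\hfill$\square$}
\newenvironment{proof}{\noindent\textbf{Proof.} }{\qed\medskip}
\newcommand\D{\mathcal{D}}
\newcommand\Lie{\mathcal{L}}
\newcommand\p{\partial}

\begin{document}

\title{A universal formula for the Weyl covector\\ of dispersionless integrable PDEs in 3D}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let the characteristic conformal structure of a second-order PDE in 3D be Einstein-Weyl on every solution. Berjawi, Ferapontov, Kruglikov and Novikov showed that the Weyl covector $\omega$ is algebraically determined by the equation, provided the equation is not of Monge-Amp\`ere type. We give a closed formula for $\omega$ which holds for all equations, Monge-Amp\`ere or not, except those that are contact equivalent to semilinear ones. This exception cannot be removed, since semilinear equations may carry several Weyl covectors.

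We also show that, for any determined system in 3D whose conformal structure varies with the solution, $\omega$ is unique, local, and rational in the jet variables and the derivatives of the defining functions.

Finally, in every dimension $n\geq3$, a second-order PDE whose conformal structure is flat on every solution is contact equivalent to $\triangle u=s(x,u,Du)$. This proves a conjecture of the same authors.
\end{abstract}

\section{Introduction}

Let $u$ be a function of $n\geq 3$ variables $x^1,\dots,x^n$ governed by a second-order PDE,
\begin{equation}\label{F}
F(x^i,u,u_i,u_{ij})=0 .
\end{equation}
Its principal symbol is $Q=g^{ij}\xi_i\xi_j$, where $g^{ij}=\frac{1+\delta_{ij}}2F_{u_{ij}}$. We work near a point of the equation at which $\det g^{ij}\neq0$. The inverse matrix then defines the characteristic conformal structure $g=g_{ij}dx^idx^j$ on solutions. Indices are raised and lowered by $g$. We write $\nabla$, $r_{ij}$ and $\Delta=\nabla^i\nabla_i$ for its Levi-Civita connection, Ricci tensor and Laplacian, and $\D_i$ for total derivatives.

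For $n=3$, a covector $\omega$ is called a Weyl covector of $g$ if the symmetric connection $\mathbb D$ defined by $\mathbb Dg=\omega g$ is Einstein-Weyl \cite{Cartan}. Explicitly, for some function $\Lambda$,
\begin{equation}\label{EW}
r_{ij}+\tfrac12\nabla_{(i}\omega_{j)}+\tfrac14\omega_i\omega_j
+\bigl(\tfrac12\nabla^k\omega_k-\tfrac14\omega^k\omega_k\bigr)g_{ij}=\Lambda g_{ij}.
\end{equation}
An equation has the \emph{EW property} if a Weyl covector exists locally on each of its solutions. We assume nothing about the way in which $\omega$ depends on the solution.

The EW property is closely tied to integrability by hydrodynamic reductions \cite{FK} and to dispersionless Lax pairs \cite{CK}. To use it as a test one has to find $\omega$. For a single conformal structure this is a difficult overdetermined problem \cite{ET}. Ferapontov and Kruglikov \cite{FK} found that, for several classes of translationally invariant equations, $\omega$ equals
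\begin{equation}\label{Omega}
\Omega_k=2g_{kj}\D_sg^{js}+\D_k\ln\det g_{ij}.
\end{equation}
This fails in general. Calderbank and Kruglikov \cite{CK} remarked that, outside degenerate situations, $\omega$ is fixed by finitely many derivatives of $g$. The closest earlier result is Theorem 1 of Berjawi, Ferapontov, Kruglikov and Novikov \cite{BFKN}: if (\ref{F}) is not of Monge-Amp\`ere type, then $\omega-\Omega$ is the unique solution of a computer-generated system of 20 linear equations. For Monge-Amp\`ere equations, which include all quasilinear ones, that system is vacuous.

Two conjectures were made in the concluding section of \cite{BFKN}. The first says that, in any dimension $n\geq3$, an equation (\ref{F}) with flat $[g]$ on every solution is contact equivalent to $\triangle u=s$, where $\triangle$ has constant coefficients. The second says that a formula for $\omega$ exists whenever $[g]$ is not flat on generic solutions, for scalar equations as well as for systems with a quadratic characteristic variety. We prove the first conjecture. We prove the second in all cases where $[g]$ is not a fixed background shared by all solutions.

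All considerations are local. Equations are real analytic (of any signature) or holomorphic, and null covectors may be complex. `Generic' means that a finite jet of $u$ avoids a certain proper analytic subset of the prolonged equation.

\subsection{Summary of main results}

\noindent{\bf Universal formula for the Weyl covector.} The formula has two ingredients. The first is the vector $b$ that appears in the linearisation of (\ref{F}),
\begin{equation}\label{b}
\ell_F=\Delta+b^i\D_i+F_u,\qquad b^i=F_{u_i}-\tfrac12\Omega^i .
\end{equation}

The second comes from the variation $\delta g$ of the metric under $u\to u+\epsilon v$, where $\ell_Fv=0$. This is a linear differential operator in $v$ of order at most two. Orders and symbols are taken modulo $\ell_F$, so that symbols are polynomials on the null cone $Q=0$. By a \emph{gauge term} we mean $\Lie_Xg+\lambda g$, where $X^i$ and $\lambda$ are linear differential operators in $v$. Write $\odot$ for the symmetric product and $(\cdot)_0$ for the trace-free part. If the symbol of $(\delta g)_0$ has the form $(\xi\odot\eta)_0$, we subtract a gauge term and lower the order. After at most two such steps we obtain either zero, or a trace-free tensor $H$ whose symbol $h$ is not of this form. We call $H$ the \emph{reduced variation}. For $n=3$ it defines a polynomial $P$, nonzero on the null cone, and a number $\nu$:
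\begin{itemize}
\item[(I)] if $h(\xi,\xi)\not\equiv0$ on the cone, then $P=h(\xi,\xi)$ and $\nu=3$;
\item[(II)] otherwise, $P$ is defined by $\xi\wedge h(\xi,\cdot)=P\,{*\xi}$, and $\nu=1$.
\end{itemize}
Here $*$ is the Hodge star. Let $\{Q,P\}=Q_{\xi_i}\D_iP-P_{\xi_i}\D_iQ$. We call (\ref{F}) \emph{semilinear} if it has the form $g^{ij}(x)u_{ij}=s(x,u,Du)$.

\begin{theorem}\label{t1}
Let (\ref{F}) be a nondegenerate equation in 3D with the EW property which is not contact equivalent to a semilinear equation. Then the reduced variation is nonzero, and the Weyl covector of a generic solution is unique. It is given by
\begin{equation}\label{main}
\omega^i\xi_i=\frac2\nu\Bigl(b^i\xi_i-\frac{\{Q,P\}}P\Bigr)\qquad\text{on the cone } Q=0 .
\end{equation}
\end{theorem}

Since null covectors span the cotangent space, (\ref{main}) determines $\omega$. Constant factors in $P$ play no role. For non-Monge-Amp\`ere equations no subtraction is needed, and one can take
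$$
P=\sum_{i\leq j,\ k\leq l}F_{u_{ij}u_{kl}}\,\xi_i\xi_j\xi_k\xi_l,\qquad \nu=3.
$$
Indeed, the nine Monge-Amp\`ere conditions of \cite[\S3.1]{BFKN} say precisely that this quartic vanishes on the cone. Thus (\ref{main}) also solves the linear system of \cite{BFKN} in closed form.

Theorem 2 of \cite{BFKN} expresses the dispersionless Lax pair through $\omega$ and the structure functions of a null coframe of $g$. This gives the following consequence.

\begin{cor}
For every equation as in Theorem \ref{t1}, the dispersionless Lax pair is obtained from $F$ by differentiation and algebraic operations.
\end{cor}

\noindent{\bf Semilinear equations and flat conformal structures.} The equations excluded from Theorem \ref{t1} have a simple characterisation, valid in all dimensions.

\begin{theorem}\label{t2}
Let (\ref{F}) be a nondegenerate equation in $n\geq3$ variables.
\begin{itemize}
\item[(a)] It is contact equivalent to a semilinear equation if and only if $\delta g$ is a gauge term.
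\item[(b)] Its conformal structure is flat on every solution if and only if it is contact equivalent to $\triangle u=s(x,u,Du)$, where $\triangle$ is the Laplacian of a constant metric.
\end{itemize}
\end{theorem}

Part (b) is the first conjecture of \cite{BFKN}. For some translationally invariant classes in 3D, flatness was related to linearisability in \cite{FK}.

\medskip

\noindent{\bf Systems.} Consider a determined system in Cauchy-Kovalevskaya form,
\begin{equation}\label{CK}
\p_n^{k_A}u^A=f^A(x,u^B_\sigma),\qquad A=1,\dots,N,
\end{equation}
where the right-hand sides contain only derivatives with $|\sigma|\leq k_B$ and $\sigma_n<k_B$. Let $g$ be any metric that depends analytically on a finite jet of the solution, for instance the one defined by a quadratic characteristic variety. We say that $g$ is a \emph{fixed background} if, near a generic jet, there are functions $y^1,\dots,y^n$ of a finite jet such that $\det(\D_iy^a)\neq0$ and, on all solutions, $g$ is conformal to one and the same metric $\hat g_{ab}(y)dy^ady^b$.

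\begin{theorem}\label{t3}
Let $n=3$, and suppose that $g$ admits a Weyl covector locally on every solution of (\ref{CK}). If $g$ is not a fixed background, then the Weyl covector of a generic solution is unique. Its components are rational functions of finitely many jet variables and partial derivatives of $f^A$ and $g_{ij}$.
\end{theorem}

This applies, for example, to the Manakov-Santini system, which describes all Lorentzian Einstein-Weyl structures \cite{DFK}.

\medskip

The idea behind (\ref{main}) is to compare two transport equations of geometric optics. A high-frequency wave $v$ propagates according to $\ell_F$. The curvature it produces propagates according to the Bianchi identity of Einstein-Weyl geometry, which contains $\omega$. The two laws agree for only one $\omega$. Section \ref{sec:ex} gives examples, Section \ref{sec:var} sets up the algebra, and Sections \ref{sec:fix} and \ref{sec:omega} contain the proofs.

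\section{Examples}\label{sec:ex}

The covectors in the first three examples are known. They show how (\ref{main}) works for reduced variations of orders two, zero and one, respectively.

\subsection{Dispersionless lattice equations}

Consider $u_{xy}=f(x,y,t,u,u_x,u_y,u_t,u_{tt})$, with primes denoting derivatives in $u_{tt}$ and $f''\neq0$. Taking $F=(u_{xy}-f)/f'$ we have
$$
Q=\frac{\xi_x\xi_y}{f'}-\xi_t^2,\qquad P=\frac{f''}{f'}\,\xi_t^4,\qquad
b^t=\D_t\ln f'-\frac{f_{u_t}}{f'},\qquad \{Q,\xi_t\}=\xi_t^2\,\D_t\ln f' ,
$$
the last relation holding on the cone. The coefficient of $\xi_t$ in (\ref{main}) gives
$$
\omega_t=\frac23\frac{f_{u_t}}{f'}+\frac{10}3\D_t\ln f'-\frac43\D_t\ln f'',
$$
in agreement with \cite[\S2.1]{BFKN}.

\subsection{The dKP equation}

For $u_{xt}-u_{yy}-(uu_x)_x=0$ we have $Q=\xi_x\xi_t-\xi_y^2-u\xi_x^2$ and $b^i\xi_i=-u_x\xi_x$. The variation $\delta g=4v\,dt^2$ is already reduced, and we can take $P=\xi_x^2$, $\nu=3$. Since $\{Q,P\}/P=2u_x\xi_x$, we get $\omega^i\xi_i=-2u_x\xi_x$. This is the covector $\omega=-4u_xdt$ of \cite{DMT}.

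\subsection{The Dunajski-Tod equation}

Put $a=u_{tt}-u$, $p=u_{xt}-u_x$, $q=u_{yt}+u_y$, and consider the Monge-Amp\`ere equation $au_{xy}-pq=f$ with $f=e^{ct}$ \cite{DT}. Dividing it by $af$ gives
$$
g=\vartheta^2+4f\,dxdy,\qquad \vartheta=a\,dt+p\,dx+q\,dy .
$$
For $\xi=\xi_0dx+\xi_1\vartheta+\xi_2dy$ we have $Q=\xi_1^2+\xi_0\xi_2/f$. With $Z=(q\xi_0-p\xi_2)/(af)$ one finds, on the cone,
$$
b^i\xi_i=\tfrac32Z,\qquad \{Q,\xi_1\}=\xi_1(Z-c\,\xi_1/a).
$$
The second-order part of $\delta g$ is removed by $X=(v_t/a)\p_t$. Modulo $g$, what remains has the symbol
$$
h=2\vartheta\,(\xi_2dy-\xi_0dx)-4cf\xi_1\,dxdy .
$$
If $c\neq0$ we are in case (I), with $P=c\,\xi_1^3$. If $c=0$ we are in case (II), with $P=\pm\xi_1^2$. In both cases (\ref{main}) gives $\omega^i\xi_i=-Z+2c\,\xi_1/a$, that is,
$$
\omega=\frac2a\,(p\,dx-q\,dy+c\,\vartheta),
$$
as in \cite[\S2.3]{BFKN}.

\subsection{A semilinear equation with two Weyl covectors}\label{sec:two}

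The equation $u_{yy}+2u_{xt}-y^{-2}u_{xx}=s(x,y,t,u,Du)$ has the metric $g=dy^2+2dxdt+y^{-2}dt^2$. Its Ricci tensor is $-3y^{-4}dt^2$, and its Cotton tensor is nonzero. The covectors
$$
\omega_\pm=2y^{-1}dy\pm4y^{-2}dt
$$
satisfy $\frac12\nabla_{(i}\omega_{j)}dx^idx^j+\frac14\omega^2=3y^{-4}dt^2$, so both solve (\ref{EW}). They are interchanged by the isometry $(x,t)\to(-x,-t)$. Hence uniqueness in Theorems \ref{t1} and \ref{t3} fails for semilinear equations, even if $[g]$ is not flat.

\section{Variation of the conformal structure}\label{sec:var}

In this section $n\geq3$ and the system is (\ref{CK}). Equation (\ref{F}) takes this form after a linear change of variables which makes $g^{nn}\neq0$.

\subsection{Linearisation and symbols}

The variables $x^i$ and $u^A_\sigma$ with $\sigma_n<k_A$ are coordinates on the infinitely prolonged system. By the Cauchy-Kovalevskaya theorem, every finite jet in these coordinates belongs to a solution. Let $K$ be the field generated over the constants by these coordinates and by all partial derivatives of $f^A$ and $g_{ij}$. It is a differential field with commuting derivations $\D_i$.

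Let $M$ be the $K$-vector space with basis $\delta u^A_\sigma$, $\sigma_n<k_A$. Its elements are linear differential operators acting on solutions of the linearised system. They can also be viewed as contact forms, $\delta u^A_\sigma=du^A_\sigma-(\D_iu^A_\sigma)dx^i$. The derivations $\D_i$ act on $M$, and linearisation is a derivation $\delta:K\to M$ that commutes with them.

Give $\delta u^A_\sigma$ the order $|\sigma|-k_A+\max_Bk_B$. Then $\D_i$ raises order by at most one. On the associated graded space $G$ it induces a $K$-linear operator $\xi_i$. The \emph{symbol} of an element of $M$ is its leading part in $G$. By the choice of basis, $G$ is a $K[\xi_1,\dots,\xi_n]$-module which is \emph{free over} $K[\xi_1,\dots,\xi_{n-1}]$. We denote by $G'\supset G$ the module obtained by inverting all nonzero polynomials in $\xi_1,\dots,\xi_{n-1}$. For equation (\ref{F}), $G=K[\xi]/(Q)$ is an integral domain and $G'$ is its field of fractions.

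For a differential field $L\supset K$ we put $M_L=L\otimes_KM$. We keep the notation $G$, $G'$ for the corresponding modules over $L$.

Let $B(\xi)$ be the matrix of the map $\eta\mapsto(\xi\odot\eta)_0$. For $\xi,\eta\neq0$ the tensor $\xi\odot\eta$ has rank one or two, so it is not a multiple of $g$. Thus $B(\xi)$ is injective for every $\xi\neq0$ over the algebraic closure. By Hilbert's Nullstellensatz, the maximal minors of $B$ generate an ideal that contains all monomials of some degree $d$. By Cramer's rule there are homogeneous polynomial matrices $C_\sigma$ such that
\begin{equation}\label{star}
C_\sigma(\xi)B(\xi)=\xi^\sigma\cdot{\rm Id},\qquad|\sigma|=d .
\end{equation}

\begin{lemma}\label{l1}
(a) If $e_1,\dots,e_n\in G$ satisfy $\xi_ie_j=\xi_je_i$, then $e_i=\xi_ie$ for some $e\in G$.

(b) The map $\eta\mapsto(\xi\odot\eta)_0$ is injective on covectors with entries in $G'$. If $(\xi\odot\eta)_0$ has entries in $G$, then so does $\eta$.
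\end{lemma}

\begin{proof}
(a) As $G$ is free over $K[\xi_1,\xi_2]$, the relation $\xi_1e_2=\xi_2e_1$ gives $e_1=\xi_1e$. Then $\xi_1(e_j-\xi_je)=0$, so $e_j=\xi_je$.

(b) Injectivity follows from (\ref{star}) with $\xi^\sigma=\xi_1^d$. If $(\xi\odot\eta)_0$ has entries in $G$, then so do $\xi_1^d\eta$ and $\xi_2^d\eta$. In a basis of the free module $G$, the coordinates of $\eta$ are then rational functions whose denominators divide both $\xi_1^d$ and $\xi_2^d$. Hence they are polynomials.
\end{proof}

\subsection{The reduced variation}

A gauge term over $L$ is a tensor $\Lie_Xg+\lambda g$ with $X^i,\lambda\in M_L$, the Lie derivative being computed with total derivatives. If $X\neq0$ has order $k$ and symbol $\eta$, then by Lemma \ref{l1}(b) the tensor $(\Lie_Xg)_0$ has order exactly $k+1$ and symbol $2(\xi\odot\eta)_0$.

Starting from $(\delta g)_0$, we subtract trace-free gauge terms over $K$ for as long as the symbol has the form $(\xi\odot\eta)_0$. Orders are bounded below, so the process stops. If $\delta g$ is not a gauge term, the result is a trace-free tensor
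\begin{equation}\label{H}
H=\delta g-\Lie_Xg-\lambda g,
\end{equation}
of some order $m$, whose symbol $h$ is not of the form $(\xi\odot\eta)_0$ with $\eta$ in $G$. Solvability of a linear system is not affected by field extensions. Together with Lemma \ref{l1}(b) this shows that
\begin{equation}\label{red}
h\neq(\xi\odot\eta)_0\quad\text{for all $\eta$ with entries in $G'$, over any $L$.}
\end{equation}
In particular, if $\delta g$ is a gauge term over some $L$, then it is a gauge term over $K$.

\subsection{Nonlocal variables}

A priori, Weyl covectors and flat coordinates depend on the solution in a nonlocal way. The next two lemmas allow us to linearise them nevertheless. The first is a standard application of differential algebra. We use the fact that, in a differential algebra over $\mathbb Q$, the radical of a differential ideal is the intersection of the prime differential ideals containing it \cite{Kol}.

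\begin{lemma}\label{l2}
Let $\Psi(w)=0$ be a system of polynomial differential equations with coefficients in $K$, which is locally solvable on every generic solution of (\ref{CK}). Then it has a solution in some differential field $L\supset K$. Suppose moreover that all solutions in all such fields equal one tuple $w^0$ with entries in $K$. Then $\Psi(w^0)=0$, and $w^0$ is the only solution of $\Psi=0$ on a generic solution of (\ref{CK}).
\end{lemma}

\begin{proof}
Let $I$ be the differential ideal generated by $\Psi$. A relation $1\in I$ would involve finitely many coefficients from $K$. Evaluating it on a solution, at a jet where these coefficients are regular, gives a contradiction. So $I$ lies in a prime differential ideal, and $L$ is the field of fractions of the quotient. Under the second assumption, each component of $w-w^0$ lies in all such primes, so some power of it lies in $I$. Evaluating this relation in the same way gives $w=w^0$.
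\end{proof}

The second lemma is an infinitesimal counterpart of Marvan's result \cite{Mar} that determined systems in more than two variables have no nontrivial finite-dimensional coverings.

\begin{lemma}\label{l3}
Let $L\supset K$ be a differential field of finite transcendence degree over $K$. Then $\delta$ extends to a derivation $L\to M_L$ which commutes with all $\D_i$.
\end{lemma}

\begin{proof}
Let $T$ be the space of derivations $L\to M_L$ that vanish on $K$. Such a derivation is determined by its values on a transcendence basis, and these values are arbitrary. Thus $T\cong M_L^{\,l}$, where $l$ is the transcendence degree. Filter $T$ by the maximal order of the values. The operators $e\mapsto[\D_i,e]=\D_i\circ e-e\circ\D_i$ on $T$ commute. Since $e\circ\D_i$ takes values in the $L$-span of the values of $e$, they induce multiplication by $\xi_i$ on the graded space $G^l$.

Choose any extension $\tilde\delta$ of $\delta$ to a derivation $L\to M_L$. The commutators $e_i=[\D_i,\tilde\delta]$ belong to $T$ and satisfy $[\D_i,e_j]=[\D_j,e_i]$. If they are not all zero, let $k$ be their maximal order. By Lemma \ref{l1}(a), their parts of order $k$ equal $\xi_i\bar e$, where $\bar e$ is the symbol of some $e\in T$. Replacing $\tilde\delta$ by $\tilde\delta-e$ lowers $k$. After finitely many steps all $e_i$ vanish.
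\end{proof}

\section{Equations with a fixed background}\label{sec:fix}

\subsection{Integration of gauge terms}

\begin{prop}\label{p1}
The metric $g$ is a fixed background if and only if $\delta g$ is a gauge term. If $\delta g=\Lie_Xg+\lambda g$, then the functions $y^a$ exist near any jet at which the coefficients of $X$ are regular, and they satisfy
\begin{equation}\label{dy}
dy^a=(\D_iy^a)\,(dx^i+X^i).
\end{equation}
\end{prop}

\begin{proof}
If $g$ is conformal to $\hat g_{ab}(y)dy^ady^b$, define $X$ by $\delta y^a=X^i\D_iy^a$. Then $\delta g-\Lie_Xg$ is a multiple of $g$. This holds over the field of meromorphic functions near the given jet, hence $\delta g$ is a gauge term over $K$.

Conversely, let $\delta g=\Lie_Xg+\lambda g$. Extend $\delta$ to a map $M\to\Lambda^2M$ by $\delta(a\,\delta u^A_\sigma)=\delta a\wedge\delta u^A_\sigma$. Apply it to this relation and use $\delta^2=0$ and $[\Lie_{X_1},\Lie_{X_2}]=\Lie_{[X_1,X_2]}$. We obtain
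$$
(\Lie_Yg)_0=0,\qquad\text{where}\quad Y^i=\delta X^i-X^j\wedge\D_jX^i\in\Lambda^2M .
$$
Filter $\Lambda^2M\subset M\otimes M$ by total order. On the graded space $G\otimes G$ the derivative $\D_i$ acts as $\xi_i+\xi_i'$, where $\xi_i$ and $\xi_i'$ act on the two factors. This space is free over $K[\xi_1,\xi_1']$, so $\xi_1+\xi_1'$ acts injectively. By (\ref{star}) the symbol of $Y$ vanishes, that is, $Y=0$.

Consider the 1-forms $\theta^i=dx^i+X^i$. They are defined on a finite prolongation of the system and are linearly independent. Since $d=dx^j\wedge\D_j+\delta$, the relation $Y=0$ gives
$$
d\theta^i=dx^j\wedge\D_jX^i+\delta X^i=\theta^j\wedge\D_jX^i .
$$
By the Frobenius theorem, the forms $\theta^i$ have the same span as the differentials of $n$ functions $y^a$. Comparing the $dx^i$-components yields (\ref{dy}) and $\det(\D_iy^a)\neq0$.

Write $g_{ij}=\hat g_{ab}\,\D_iy^a\,\D_jy^b$. By (\ref{dy}), the operator $\delta-\Lie_X$ annihilates $y^a$, and hence also the covectors $\D_iy^a$. Therefore $(\delta-X^i\D_i)\hat g_{ab}=\lambda\hat g_{ab}$. Any ratio $\varphi$ of two components of $\hat g$ then satisfies $\delta\varphi=X^i\D_i\varphi$, that is, $d\varphi=(\D_i\varphi)\theta^i$. So $\varphi$ is a function of $y$ alone.
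\end{proof}

\subsection{Proof of Theorem \ref{t2}}

\noindent{\bf (a)} The characteristic conformal structure is contact invariant. If (\ref{F}) is contact equivalent to a semilinear equation, the independent variables of the latter exhibit $g$ as a fixed background. By Proposition \ref{p1}, $\delta g$ is a gauge term.

Conversely, let $\delta g=\Lie_Xg+\lambda g$. Since $\delta g$ has order at most two, $X$ has order at most one:
$$
X^i=\eta^{ik}\delta u_k+\eta^i\delta u .
$$
The terms of order two in $(\delta g)_0=(\Lie_Xg)_0$ form a linear system for $\eta^{ik}$. The terms of order one then form a linear system for $\eta^i$. By Lemma \ref{l1}(b), applied to the value of $g$ at a point, the matrices of these systems are injective at every point. Hence $X$ has no poles, and Proposition \ref{p1} provides functions $y^a$ near any jet over the given point of (\ref{F}). By (\ref{dy}), $dy^a$ is a combination of $dx^i,du,du_k$. So $y^a=y^a(x,u,Du)$, and
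\begin{equation}\label{yu}
\p y^a/\p u_k=\eta^{ik}\,\D_iy^a .
\end{equation}

We claim that $\eta^{ik}$ is symmetric. Take the second-order symbol of the relation $\delta g^{ij}=-\nabla^iX^j-\nabla^jX^i-\lambda g^{ij}$ at a null covector $\xi$, and contract it twice with another null covector $\zeta$:
$$
\sum_{i\leq j,\ k\leq l}F_{u_{ij}u_{kl}}\,\zeta_i\zeta_j\xi_k\xi_l=-2\,(\xi\cdot\zeta)\,\eta^{ik}\zeta_i\xi_k .
$$
The left-hand side is symmetric in $\xi$ and $\zeta$. The product of two null cones is irreducible, and $\xi\cdot\zeta$ does not vanish identically on it. Hence $(\eta^{ik}-\eta^{ki})\zeta_i\xi_k=0$ for all null $\xi,\zeta$, which proves the claim.

By (\ref{yu}) the functions $y^a$ are in involution:
$$
\frac{\p y^a}{\p u_k}\D_ky^b-\frac{\p y^b}{\p u_k}\D_ky^a=(\eta^{ik}-\eta^{ki})\,\D_iy^a\,\D_ky^b=0 .
$$
Their differentials are independent on the contact hyperplanes of the 1-jet space, because $\det(\D_iy^a)\neq0$. By Lie's classical argument they can be completed to contact coordinates. Indeed, the common kernel of the $dy^a$ and the contact form is a Lagrangian subspace of the contact hyperplane. This distribution is therefore integrable. Let $y^a,w$ be its first integrals. Then the contact form is proportional to $dw-w_ady^a$ for some functions $w_a$, and $(y^a,w,w_a)$ are the required coordinates.

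In these coordinates the principal symbol of the equation is proportional to $\hat g^{ab}(y)$. So, for a fixed 1-jet, the function $\hat g^{ab}(y)w_{ab}$ is constant on the hypersurface defined by the equation. The equation is therefore $\hat g^{ab}(y)w_{ab}=s(y,w,Dw)$.

\medskip

\noindent{\bf (b)} The `if' part is clear. Suppose that $[g]$ is flat on every solution, and let $g^0$ be a constant metric of the same signature. Then the system
\begin{equation}\label{flat}
g^0_{ab}\,\D_iz^a\,\D_jz^b=\mu\,g_{ij},\qquad\mu\mu'=1,
\end{equation}
for $z^a,\mu,\mu'$ is locally solvable on every solution. By Lemma \ref{l2} it has a solution in a differential field, and we let $L$ be the differential field generated by this solution over $K$.

Equations (\ref{flat}) express $\D_i\D_jz^a$ through $\D_kz^a$ and the Christoffel symbols of $\mu g$. They also imply that $\mu g$ has zero Ricci tensor. As $n\geq3$, this expresses all second derivatives of $\mu$ through derivatives of lower order. Hence $L$ has finite transcendence degree over $K$, and $\delta$ extends to $L$ by Lemma \ref{l3}.

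Define $X$ by $\delta z^a=X^i\D_iz^a$. Applying $\delta$ to (\ref{flat}) gives $\delta(\mu g)=\Lie_X(\mu g)$. So $\delta g$ is a gauge term over $L$, and hence over $K$. By part (a), the equation is contact equivalent to $\hat g^{ab}(y)w_{ab}=s$. The metric $\hat g$ is conformally flat, since it represents $[g]$ on solutions. A change of the variables $y$ and multiplication of the equation by a function of $y$ make $\hat g$ constant. \qed

\section{Reconstruction of the Weyl covector}\label{sec:omega}

From now on $n=3$, and $\delta g$ is not a gauge term. By Theorem \ref{t2}(a) and Proposition \ref{p1}, this is so under the assumptions of Theorems \ref{t1} and \ref{t3}. We write $h\xi=h(\xi,\cdot)$.

We shall use an elementary fact. Over any field, if $\xi\neq0$ is null and $h$ is trace-free, then
\begin{equation}\label{alg}
h(\xi,\zeta)=0\ \text{ for all }\zeta\perp\xi\quad\Longrightarrow\quad h=(\xi\odot\eta)_0\ \text{ for some }\eta .
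\end{equation}
Indeed, the restrictions of $h$ and $g$ to the plane $\xi^\perp$ both have $\xi$ in their kernels, and the second is nonzero. So $h-cg$ vanishes on $\xi^\perp$ for some $c$, and is therefore divisible by $\xi$.

\subsection{Linearised Einstein-Weyl equations}\label{sec:lin}

Regard the trace-free part of (\ref{EW}) as a system for $\omega$ with coefficients in $K$. By Lemma \ref{l2} it has solutions in differential extensions of $K$. Its principal symbol is $\frac12B(\xi)$. By (\ref{star}), all derivatives of $\omega$ of order $d$ are expressed through derivatives of lower order. Hence any finite set of solutions generates a differential field $L$ of finite transcendence degree over $K$. We extend $\delta$ to $L$ by Lemma \ref{l3}.

Let $H$ be the reduced variation (\ref{H}), of order $m$ and with symbol $h$. Put
$$
W=\delta\omega-\Lie_X\omega-d\lambda,\qquad d\lambda=(\D_i\lambda)\,dx^i .
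$$
Equations (\ref{EW}) are invariant under diffeomorphisms and under $(g,\omega)\to(e^\lambda g,\omega+d\lambda)$. So $(g+\epsilon H,\omega+\epsilon W)$ solves (\ref{EW}) modulo $\epsilon^2$. A dot will denote variation along $(H,W)$. Since $H$ is trace-free,
$$
\dot r_{ij}=\tfrac12\bigl(\nabla^k\nabla_iH_{jk}+\nabla^k\nabla_jH_{ik}-\Delta H_{ij}\bigr).
$$
Thus $(\nabla_{(i}W_{j)}+\omega_{(i}W_{j)})_0$ has order at most $m+2$. By Lemma \ref{l1}(b), $W$ has order at most $m+1$. Let $\alpha$ be its part of order $m+1$. Then $\dot\Lambda$ has order at most $m+2$; let $\tau$ be its part of that order. The terms of order $m+2$ in the linearisation of (\ref{EW}) give
\begin{equation}\label{S1}
\xi\odot\bigl(h\xi+\tfrac12\alpha\bigr)-\tfrac12Qh+\tfrac12(\xi\cdot\alpha)g=\tau g .
\end{equation}

\subsection{Two wave equations}

Let $\Phi_{ij}=\nabla_i\omega_j-\nabla_j\omega_i$. Take the divergence of (\ref{EW}), and use the identities
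$$
\nabla^jr_{ij}=\tfrac12\nabla_ir^k_k,\qquad
\nabla^j\nabla_{(i}\omega_{j)}=\nabla_i\nabla^k\omega_k+r_{ij}\omega^j+\tfrac12\nabla^j\Phi_{ji}.
$$
Eliminating $r^k_k$ and $r_{ij}\omega^j$ by means of (\ref{EW}), we obtain
\begin{equation}\label{Bianchi}
\bigl(\nabla^j+\tfrac12\omega^j\bigr)\Phi_{ji}=-2(\nabla_i+\omega_i)\Lambda .
\end{equation}
This is the known contracted Bianchi identity of Einstein-Weyl geometry, see \cite{PT,Cal}.

Let $\equiv$ denote equality modulo polynomial expressions in $g$, $g^{-1}$, $r$, $\omega$ and $\nabla\omega$. Note that $\Lambda$, $\Phi$ and, in 3D, the full curvature tensor are such expressions.

Apply $\nabla^i+\frac12\omega^i$ to (\ref{Bianchi}). The left-hand side becomes $\frac12(\nabla^i\omega^j)\Phi_{ji}\equiv0$, so
\begin{equation}\label{W1}
\Delta\Lambda+\tfrac32\,\omega^i\nabla_i\Lambda\equiv0 .
\end{equation}
Next, denote the covector (\ref{Bianchi}) by $J$. Its right-hand side gives $dJ+\omega\wedge J=-2\Lambda\Phi\equiv0$ and $\omega\wedge J=-2\,\omega\wedge d\Lambda$. Its left-hand side, together with $d\Phi=0$, gives $dJ\equiv\Delta\Phi+\frac12\omega^i\nabla_i\Phi$. Hence
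\begin{equation}\label{W2}
\Delta\Phi+\tfrac12\,\omega^i\nabla_i\Phi-2\,\omega\wedge d\Lambda\equiv0 .
\end{equation}

The variations of all omitted terms have order at most $m+2$. The same is true of the variations of the coefficients of the operators in (\ref{W1}) and (\ref{W2}). Therefore
\begin{equation}\label{W3}
\bigl(\Delta+\tfrac32\omega^i\nabla_i\bigr)\dot\Lambda\quad\text{and}\quad
\bigl(\Delta+\tfrac12\omega^i\nabla_i\bigr)\dot\Phi-2\,\omega\wedge d\dot\Lambda
\quad\text{have order at most } m+2 .
\end{equation}

\subsection{Proof of Theorem \ref{t1}}

For equation (\ref{F}) we have $Q=0$ in $G$, and $v=\delta u$ satisfies $\Delta v=-b^i\nabla_iv-F_uv$. We need the usual transport equation in the following form. For a tensor-valued polynomial $t(\xi)=t^{i_1\dots i_k}\xi_{i_1}\cdots\xi_{i_k}$, write $\nabla_\xi t=\xi^j(\nabla_jt^{i_1\dots i_k})\xi_{i_1}\cdots\xi_{i_k}$. For scalar $t$ one has $2\nabla_\xi t=\{Q,t\}$, because the flow of $Q$ is the geodesic flow.

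\begin{lemma}\label{l4}
Let $T$ be a tensor with entries in $M_L$, of order $k$ and with symbol $t$, and let $\beta$ be a vector with entries in $L$. Then $(\Delta+\beta^i\nabla_i)T$ has order at most $k+1$, and its part of order $k+1$ is
$$
2\nabla_\xi t+(\beta^i-b^i)\xi_i\,t .
$$
\end{lemma}

\begin{proof}
Write $T=t^{i_1\dots i_k}\nabla_{i_1}\cdots\nabla_{i_k}v+T'$, where $T'$ has order less than $k$. Since $Q=0$ in $G$, the tensor $(\Delta+\beta^i\nabla_i)T'$ has order at most $k$. Commuting $\Delta$ with $\nabla_{i_1}\cdots\nabla_{i_k}$ also produces terms of order at most $k$. It remains to apply the Leibniz rule and to substitute for $\Delta v$.
\end{proof}

Let $\omega$ be a solution of (\ref{EW}) in a differential extension of $K$. As $Q=0$, equation (\ref{S1}) and Lemma \ref{l1}(b) give
$$
\alpha=-2h\xi,\qquad\tau=-h(\xi,\xi).
$$
Consequently, the part of order $m+2$ of $\dot\Phi=dW$ is $-2\,\xi\wedge h\xi$.

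\medskip

\noindent{\bf Case (I): $P=h(\xi,\xi)\neq0$ in $G$.} Then $\dot\Lambda$ has order $m+2$ and symbol $-P$. By (\ref{W3}) and Lemma \ref{l4},
$$
\{Q,P\}+\bigl(\tfrac32\omega^i-b^i\bigr)\xi_i\,P=0 .
$$
This is (\ref{main}) with $\nu=3$.

\medskip

\noindent{\bf Case (II): $h(\xi,\xi)=0$ in $G$.} Adjoin $\sqrt{|\det g|}$ to the field, so that the Hodge star is defined. By (\ref{red}) and (\ref{alg}), the covector $h\xi$ is not proportional to $\xi$ over the field $G'$. Hence $\xi$ and $h\xi$ span $\xi^\perp$. The nonzero covector $*(\xi\wedge h\xi)$ is orthogonal to both, so it is proportional to $\xi$. By Lemma \ref{l1}(a), $\xi\wedge h\xi=P\,{*\xi}$ for a nonzero $P\in G$. This justifies the definition of $P$ given in the Introduction.

Now $\dot\Lambda$ has order at most $m+1$, so $\omega\wedge d\dot\Lambda$ has order at most $m+2$. By (\ref{W3}), the same bound holds for $(\Delta+\frac12\omega^i\nabla_i)\dot\Phi$. Apply Lemma \ref{l4} to $\dot\Phi$, whose symbol is $-2P\,{*\xi}$. The Hodge star is parallel, so $\nabla_\xi(P\,{*\xi})=(\nabla_\xi P)\,{*\xi}$, and we obtain
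$$
\{Q,P\}+\bigl(\tfrac12\omega^i-b^i\bigr)\xi_i\,P=0 .
$$
This is (\ref{main}) with $\nu=1$.

\medskip

In both cases $\{Q,P\}/P$ is defined over $K$, since the square root enters only through its logarithmic derivative. So (\ref{main}) is a linear system for $\omega$ over $K$. It has at most one solution, because $Q$ divides no nonzero linear form. Thus all solutions of (\ref{EW}) in all differential extensions equal one covector with entries in $K$. Lemma \ref{l2} completes the proof. \qed

\subsection{Proof of Theorem \ref{t3}}

For a system, $Q$ need not annihilate $G$. We therefore compare two Weyl covectors directly.

\medskip

\noindent{\bf Step 1: a second symbol equation.} Suppose that $\omega$ and $\omega+\gamma$, with $\gamma\neq0$, both solve (\ref{EW}) in a differential extension of $K$. Let $L$ be the field they generate, as in Section \ref{sec:lin}. Subtracting the two equations gives
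$$
\bigl(\nabla_{(i}\gamma_{j)}+\omega_{(i}\gamma_{j)}+\tfrac12\gamma_i\gamma_j\bigr)_0=0 .
$$
Linearise this along $H$, $W$ and $\dot\gamma=\delta\gamma-\Lie_X\gamma$. The variation $\dot\Gamma^k_{ij}\gamma_k$ of the Christoffel term has order at most $m+1$, and its part of that order is $\xi\odot h\gamma-\frac12(\gamma\cdot\xi)h$. By Lemma \ref{l1}(b), $\dot\gamma$ has order at most $m$. Let $e+h\gamma$ be its part of order $m$. The terms of order $m+1$, together with (\ref{S1}), yield
\begin{equation}\label{S2}
\bigl(\xi\odot(h\xi+\tfrac12\alpha)-\tfrac12Qh\bigr)_0=0,\qquad
\bigl(\xi\odot e+\tfrac12(\gamma\cdot\xi)h+\alpha\odot\gamma\bigr)_0=0 .
\end{equation}
These are ten linear equations for $(h,\alpha,e)$. For every $\eta$ they have the solution
\begin{equation}\label{gauge}
h=(\xi\odot\eta)_0,\qquad\alpha=-\tfrac13(\xi\cdot\eta)\xi,\qquad e=\tfrac13(\xi\cdot\eta)\gamma-\tfrac12(\gamma\cdot\xi)\eta .
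\end{equation}

\noindent{\bf Step 2: uniqueness.} Let $R=L(\xi_1,\xi_2)[\xi_3]$. This is a principal ideal domain, and $G'$ is an $R$-module. By (\ref{star}), $B(\xi)$ has a left inverse over $R$. So the module $R^5$ of trace-free tensors splits as ${\rm im}\,B\oplus\Sigma$, with $\Sigma$ free of rank two. Subtracting a solution (\ref{gauge}) with $\eta$ in $G'$, we may assume that $h\in\Sigma\otimes G'$. By (\ref{red}) we still have $h\neq0$.

The left-hand sides of (\ref{S2}) define an $R$-linear map $\Sigma\oplus R^3\oplus R^3\to R^{10}$. We claim that it is injective modulo every maximal ideal of $R$. In the residue field, $\xi_1$ and $\xi_2$ remain algebraically independent over $L$. Consider a solution of (\ref{S2}) over this field.

If $Q\neq0$, the first equation shows that $h\in{\rm im}\,B$.

If $Q=0$, then the irreducible polynomial $Q$ generates all relations among $\xi_1,\xi_2,\xi_3$ over $L$, so $\gamma\cdot\xi\neq0$. The first equation gives $\alpha=-2h\xi$. Evaluating the second on $\xi$ and a covector $\zeta\perp\xi$ we find
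$$
(\gamma\cdot\xi)\,h(\xi,\zeta)+2(\gamma\cdot\zeta)\,h(\xi,\xi)=0 .
$$
The choice $\zeta=\xi$ gives $h(\xi,\xi)=0$. Then $h(\xi,\zeta)=0$ for all $\zeta\perp\xi$, and $h\in{\rm im}\,B$ by (\ref{alg}).

In either case $h$ lies in both ${\rm im}\,B$ and $\Sigma$, so $h=0$. Then (\ref{S2}) gives $\alpha=0$ and $e=0$, which proves the claim.

It follows that the maximal minors of our map generate the unit ideal of $R$. The map therefore has a left inverse, and it stays injective after tensoring with $G'$. This contradicts $h\neq0$. Hence (\ref{EW}) has at most one solution in any differential extension of $K$.

\medskip

\noindent{\bf Step 3: rationality.} Let $\omega$ be a solution in a differential field $L\supset K$. The differential ring $L\otimes_KL$ has no nilpotents, since the characteristic is zero. Modulo any prime differential ideal, $\omega\otimes1$ and $1\otimes\omega$ are two solutions of (\ref{EW}), so they coincide by Step 2. Thus $\omega_i\otimes1-1\otimes\omega_i$ is nilpotent, and hence zero. This means that $\omega_i\in K$. By Step 2 this covector is the only solution in every extension. Lemma \ref{l2} and the definition of $K$ complete the proof. \qed

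\section{Concluding remarks}

\noindent{\bf 1.} Theorems \ref{t1} and \ref{t2} turn the EW property into a finite test for second-order equations in 3D. One first reduces $\delta g$. If the result is zero, the equation is contact equivalent to a semilinear one. Otherwise, the equation is Einstein-Weyl on generic solutions if and only if the right-hand side of (\ref{main}) restricts to a linear form on the null cone and the resulting covector satisfies (\ref{EW}). No compatibility analysis for an unknown $\omega$ is needed.

\medskip

\noindent{\bf 2.} The one case of the second conjecture of \cite{BFKN} not treated here is that of a fixed non-flat background. There the PDE carries no information about $\omega$, and one is left with the problem studied in \cite{ET} for a single conformal structure. Section \ref{sec:two} shows that the Weyl covector need not be unique in that case.

\end{document}
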